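\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{Pcorollary}{Corollary \ref{mme}}
\newtheorem*{Mtheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ins}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{Extender sets and a Parry formula for arbitrary subshifts}
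\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every measure of maximal entropy $\mu$ on a $\Z$-subshift of entropy $h$ has the form $\mu(u)=e^{-h|u|}\nu(E(u))$, where $E(u)$ is the extender set of the word $u$ and $\nu$ is a finitely additive measure. Thus every linear inequality among the indicator functions of extender sets, for words of any lengths, passes to $\mu$. The inequality of Garc\'ia-Ramos and Pavlov is the monotonicity of $\nu$. Our main theorem applies to equilibrium states of all continuous potentials. We show that the resulting list of inequalities is complete, that $\nu$ cannot in general be countably additive, and that the formula characterizes the measures of maximal entropy on sofic shifts and on shifts with specification.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This paper concerns measures of maximal entropy, and more generally equilibrium states, on arbitrary one-dimensional subshifts. On an irreducible shift of finite type the measure of maximal entropy is given by a formula of Parry \cite{Pa}. On a general subshift such measures need not be unique, fully supported or Gibbs. We show that a version of Parry's formula nevertheless holds for all of them.

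A \emph{context} is a pair $y=(y^-,y^+)$ of a left-infinite and a right-infinite sequence. Given a subshift $X$, the \emph{extender set} $E(u)$ of a word $u$ consists of the contexts with $y^-uy^+\in X$ (\cite{KM}, \cite{OP}). Write $\lambda=e^{h_{top}(X)}$. Garc\'ia-Ramos and Pavlov \cite{GRP} proved that if $\lambda>1$ and $\mu$ is a measure of maximal entropy (MME), then
\begin{equation}\label{grp}
E(v)\subseteq E(w)\quad\Longrightarrow\quad \lambda^{|v|}\mu(v)\le\lambda^{|w|}\mu(w).
\end{equation}

For words of the same shape, related results are known for other groups and for potentials of summable variation. Meyerovitch \cite{M} treated the case $E(v)=E(w)$ over $\Z^d$, and Barbieri and Meyerovitch \cite{BM} extended his theorem to sofic groups. Hedges \cite{H} treated the case $E(v)\subseteq E(w)$ over countable amenable groups, generalizing the equal-shape theorem of \cite{GRP}. All of these results compare just two words, and those which allow a potential require the two words to have the same shape.

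We work over $\Z$, where different lengths can be compared, and remove both restrictions. For MMEs our result is the following.

\begin{Pcorollary}
Let $\mu$ be an MME on any subshift $X$. There is a finitely additive measure $\nu\geq 0$ on the set of contexts such that
\[
\mu(u)=\lambda^{-|u|}\,\nu(E(u))\quad\text{for every word }u.
\]
In particular, for every finite set of words $U$ and all real numbers $c_u$,
\[
\sum_{u\in U}c_u\one_{E(u)}\ge0\quad\Longrightarrow\quad\sum_{u\in U}c_u\lambda^{|u|}\mu(u)\ge0 .
\]
\end{Pcorollary}

Parry's formula has this form, with $\nu$ a product measure built from the left and right Perron eigenvectors. The monotonicity of $\nu$ gives (\ref{grp}), with no assumption on the entropy. Subadditivity gives
\begin{equation}\label{cover}
E(v)\subseteq E(w_1)\cup\dots\cup E(w_k)\quad\Longrightarrow\quad\lambda^{|v|}\mu(v)\le\sum_{i=1}^k\lambda^{|w_i|}\mu(w_i),
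\end{equation}
which applies when the word replacing $v$ must be chosen according to the entire infinite context. Additivity gives inclusion--exclusion identities. Already (\ref{cover}) is strictly stronger than (\ref{grp}): in Example~\ref{beatty}, a point mass on a subshift of positive entropy satisfies every instance of (\ref{grp}) and violates (\ref{cover}).

The corollary comes from a theorem which needs no regularity of the potential beyond continuity. In its statement, $\mu_u$ is the restriction of $\mu$ to the cylinder $[u]$, viewed as a measure on contexts. The weight $W_{a,b}(u,y)$ is zero for $y\notin E(u)$. Otherwise it is $e^{-P|u|}$, where $P$ is the pressure, times the exponential of the Birkhoff sum of the potential over $u$, the $a$ sites before it and the $b$ sites after it.

\begin{Mtheorem}
Let $X$ be a subshift, $\mu$ an equilibrium state for $\phi\in C(X)$, $U$ a finite set of words, and $f_u$, $u\in U$, continuous functions of the context. Suppose there is $R_0$ such that
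\[
\sum_{u\in U}f_u(y)W_{a,b}(u,y)\ge0
\]
for all contexts $y$ and all $a,b\ge R_0$. Then $\sum_{u\in U}\int f_u\,d\mu_u\ge0$.
\end{Mtheorem}

For potentials with summable variations this again yields a Parry formula (Theorem~\ref{parry}). It also extends the case $\Z$ of Hedges' inequality to words of different lengths (Corollary~\ref{replace}).

We then consider three ways in which one might hope to go further. First, there are no more inequalities to be found: for any prescribed lengths, positive entropy and Venn diagram of the extender sets, every vector permitted by Corollary~\ref{mme} occurs, up to a scalar, for a subshift with a unique MME (Theorem~\ref{sharp}). Second, $\nu$ cannot in general be countably additive, since (\ref{cover}) fails for countable covers (Proposition~\ref{countable}). Third, the converse of the Parry formula holds on a class containing all sofic shifts and all shifts with specification (Theorem~\ref{converse}), but not on all subshifts (Example~\ref{squares}).

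As in \cite{GRP}, the proof modifies a small density of words and compares entropies. The new difficulty is that the legal replacements at one place depend on the choices made at all the others. We therefore resample all the marked words at once from a Gibbs distribution, keeping the infinite exterior fixed. Resampling is a standard device in proofs of the Lanford--Ruelle theorem \cite{LR}; see \cite{BS} and \cite{M}. That fixing the exterior costs little is a variable-length form of a fact about rare erasures due to Verd\'u and Weissman \cite{VW}. The sum over all word lengths that we use is in the spirit of Patterson's construction \cite{Pat}.

Section~\ref{defs} fixes notation. Section~\ref{zsec} proves the main theorem and its consequences, and Section~\ref{opt} contains the results on optimality.

\section{General definitions and preliminaries}\label{defs}

Fix a finite alphabet $\A$, and let $\A^*$ be the set of finite words, including the empty word $\varnothing$. A \textbf{subshift} is a nonempty closed set $X\subseteq\A^\Z$ with $\sigma X=X$, where $(\sigma x)_j=x_{j+1}$. For $u\in\A^*$ let $[u]=\{x\in X:x_{[0,|u|)}=u\}$, so that $[\varnothing]=X$. The language $L(X)$ is the set of words with nonempty cylinder, and $L_n(X)=L(X)\cap\A^n$. The letter $\mu$ always denotes an invariant Borel probability measure on $X$, and $\mu(u)$ means $\mu([u])$.

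The space of \textbf{contexts} is the compact space $\C=\A^{(-\infty,0)}\times\A^{[0,\infty)}$. For $y=(y^-,y^+)\in\C$, let $y\ins{u}\in\A^\Z$ be the sequence $y^-uy^+$, positioned so that $y^-$ ends at coordinate $-1$. The \textbf{extender set} of $u$ is the compact set
\[
E(u)=\{y\in\C:y\ins{u}\in X\}.
\]
The map $y\mapsto y\ins u$ is a homeomorphism from $E(u)$ onto $[u]$. We use it to transport $\mu|_{[u]}$ to a Borel measure $\mu_u$ on $\C$, carried by $E(u)$. Let $[\alpha.\beta]$ be the set of contexts in which $y^-$ ends with $\alpha$ and $y^+$ begins with $\beta$. By invariance, $\mu_u([\alpha.\beta])=\mu(\alpha u\beta)$.

For $\phi\in C(X)$ write $S_n\phi=\sum_{j=0}^{n-1}\phi\circ\sigma^j$. The \textbf{pressure} of $\phi$ is
\[
P=\lim_{n\to\infty}\frac1n\log\sum_{w\in L_n(X)}\exp\Big(\sup_{[w]}S_n\phi\Big).
\]
It follows from this definition that for each $\delta>0$,
\begin{equation}\label{series}
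C_\delta:=\sum_{w\in L(X)}\exp\Big(\sup_{[w]}S_{|w|}\phi-(P+\delta)|w|\Big)<\infty .
\end{equation}
By the variational principle, $P$ is the maximum of $h(\mu)+\int\phi\,d\mu$; see \cite{Wa} for this and other standard facts about entropy. A maximizing measure is an \textbf{equilibrium state}. When $\phi=0$ it is an \textbf{MME}, and $P=\log\lambda$. The entropy of the $n$-letter marginal of $\mu$ is at least $nh(\mu)$, so an equilibrium state satisfies
\begin{equation}\label{lower}
-\sum_{w\in L_n(X)}\mu(w)\log\mu(w)+\int S_n\phi\,d\mu-nP\ge0\qquad(n\ge0).
\end{equation}

\begin{definition}
For $u\in\A^*$ and integers $a,b\ge0$, set
\[
W_{a,b}(u,y)=\exp\bigg(\sum_{j=-a}^{|u|+b-1}\phi(\sigma^jy\ins u)-P|u|\bigg)\quad\text{if }y\in E(u),
\]
and $W_{a,b}(u,y)=0$ for all other contexts.
\end{definition}

Let $\var_k\phi$ be the supremum of $|\phi(x)-\phi(x')|$ over points which agree on $(-k,k)$. We say that $\phi$ has \textbf{summable variations} if $V:=\sum_{k\ge1}\var_k\phi<\infty$. We always extend such a $\phi$ to $\A^\Z$ as follows. For $x\notin X$, take the longest (possibly empty) word $x_{(-k,k)}$ lying in $L(X)$, and give $x$ the value of $\phi$ at a point of $X$ with that central word, chosen to depend only on the word. This increases neither $\|\phi\|_\infty$ nor any $\var_k\phi$. Define
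\begin{multline*}
\Delta(u,y)=S_{|u|}\phi(y\ins u)+\sum_{j<0}\big(\phi(\sigma^jy\ins u)-\phi(\sigma^jy\ins\varnothing)\big)\\
+\sum_{j\ge0}\big(\phi(\sigma^{|u|+j}y\ins u)-\phi(\sigma^jy\ins\varnothing)\big).
\end{multline*}
Each series is dominated by $\sum_k\var_k\phi$, so $\Delta(u,\cdot)$ is continuous and within $2V$ of $S_{|u|}\phi(y\ins u)$. Put
\[
W(u,y)=\one_{E(u)}(y)\,e^{\Delta(u,y)-P|u|}.
\]
Then, uniformly in $y$,
\begin{equation}\label{limit}
W_{a,b}(u,y)\exp\bigg(-\sum_{j=-a}^{b-1}\phi(\sigma^jy\ins\varnothing)\bigg)\longrightarrow W(u,y)\qquad(a,b\to\infty).
\end{equation}
When $\phi=0$, both $W_{a,b}(u,\cdot)$ and $W(u,\cdot)$ equal $\lambda^{-|u|}\one_{E(u)}$.

A \textbf{finitely additive measure} on $\C$ is a function $\nu$ from all subsets of $\C$ to $[0,\infty]$ which vanishes on the empty set and is additive on disjoint pairs. A bounded function vanishing off a set of finite measure is integrated by uniform approximation with simple functions.

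We write $H$ for the Shannon entropy of a probability vector or a discrete random variable. The following is Gibbs' inequality, which we also use in conditional form.

\begin{lemma}\label{gibbs}
Let $\xi$ be a random variable of finite entropy with values in a countable set $I$, and let $G:I\to\R$ be such that $G(\xi)$ is integrable. Then
\[
H(\xi)+\Ex\,G(\xi)\le\log\sum_{i\in I}e^{G(i)}.
\]
For finite $I$, equality holds exactly when the law of $\xi$ is proportional to $e^G$. In particular, $H(\xi)\le-\Ex\log q(\xi)$ for every probability vector $q$ on $I$.
\end{lemma}

\section{Results on equilibrium states}\label{zsec}

\subsection{Main result}

Throughout this subsection, $\mu$ is an equilibrium state for $\phi\in C(X)$, and $U$ is a finite set of words with $N:=\sum_{u\in U}\mu(u)>0$. Fix an integer $R\ge1$ and parameters $\eps,r\in(0,1)$, and put
\[
\ell=\max_{u\in U}|u|,\qquad K=2|U|(\ell+R).
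\]
We begin with a way of marking occurrences of the words of $U$ which keeps them well separated.

\begin{definition}
A \textbf{parsing} of $z\in\A^*$ is a tuple of words
\[
\theta=(g_0,u_1,g_1,\dots,u_M,g_M),\qquad M\ge0,
\]
with concatenation $z$, such that every $u_i$ lies in $U$ and, unless $M=0$, every $g_i$ has length at least $R$. Its \textbf{skeleton} is $s=(g_0,\dots,g_M)$ and its \textbf{filling} is $\bu=(u_1,\dots,u_M)$. We set $Z(z)=\sum_\theta\eps^{M}$, the sum being over all parsings of $z$. The \textbf{random parsing} of $z$ takes the value $\theta$ with probability $\eps^M/Z(z)$.
\end{definition}

Call $(j,u)$ a \textbf{mark} of $z$ if $u\in U$ occurs in $z$ at position $j$, with $j\ge R$ and $j+|u|+R\le|z|$. Two marks $(j,u)$ and $(j',u')$ are \textbf{compatible} if $j'\ge j+|u|+R$ or $j\ge j'+|u'|+R$. A parsing is the same thing as a set of pairwise compatible marks. Each mark is incompatible with at most $K$ marks, itself included.

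\begin{lemma}\label{hardcore}
\textup{(i)} For all $\alpha,\beta\in\A^*$ and $u,u'\in U$, we have $Z(\alpha u'\beta)\le e^{K\eps}Z(\alpha u\beta)$.

\textup{(ii)} Each mark of $z$ belongs to the random parsing of $z$ with probability between $\eps(1-K\eps)$ and $\eps$.
\end{lemma}

\begin{proof}
The marks of $\alpha$ and the translated marks of $\beta$ are marks of $\alpha u\beta$, and each of the former is compatible with each of the latter. Any other mark $(j,v)$ of $\alpha u\beta$ has $\big|j-|\alpha|\big|<\ell+R$, so there are at most $K$ of them. Hence
\[
Z(\alpha)Z(\beta)\le Z(\alpha u\beta)\le(1+\eps)^KZ(\alpha)Z(\beta)
\]
for every $u\in U$, which gives (i).

Deleting a given mark is a bijection from the parsings containing it to the parsings containing no mark incompatible with it. The probability of the mark is therefore $\eps$ times the probability of the second event. This gives the upper bound in (ii), and a union bound then gives the lower one.
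\end{proof}

We now describe the random objects used in the proof. Let $x$ have law $\mu$, and let $n$ be independent of $x$ and equal to $k\geq0$ with probability $(1-r)r^k$. Its mean is $\bar n=r/(1-r)$. Write $x=\omega\ins z$, where $z=x_{[0,n)}$ and $\omega\in\C$ is the exterior. Given $(x,n)$, let $\theta$ be the random parsing of $z$, with skeleton $s$ and filling $\bu$. For $1\le i\le M$, let $y_i\in\C$ be the context of the marked occurrence $u_i$ in $x$. Since $M\le n$ and $\bar n<\infty$, all entropies and expectations below are finite.

With $R$ fixed, we write $o(\eps\bar n)$ for any quantity $\rho(\eps,r)$ such that
\[
\lim_{\eps\to0}\ \limsup_{r\to1}\ \frac{|\rho(\eps,r)|}{\eps\bar n}=0 .
\]

\begin{lemma}\label{stats}
If $F_u$, $u\in U$, are bounded Borel functions on $\C$, then
\[
\Ex\sum_{i=1}^MF_{u_i}(y_i)=\eps\bar n\sum_{u\in U}\int F_u\,d\mu_u+o(\eps\bar n).
\]
In particular, $\Ex M=\eps\bar nN+o(\eps\bar n)$.
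\end{lemma}

\begin{proof}
Consider the pairs $(j,u)$ with $0\le j<n$, $u\in U$ and $\sigma^jx\in[u]$. For each of them evaluate $F_u$ at the context of that occurrence. By invariance, the sum of these values has expectation $\bar n\sum_u\int F_u\,d\mu_u$. There are at most $|U|n$ such pairs, they include all marks of $z$, and at most $K$ of them are not marks. By Lemma~\ref{hardcore}(ii), the error in the stated formula is at most $(K\eps+K|U|\eps^2\bar n)\max_u\sup|F_u|$.
\end{proof}

Let $\pi=\sum_{u\in U}\mu_u$, and choose Borel densities $p(u|\cdot)=d\mu_u/d\pi$ so that each $p(\cdot|y)$ is a probability vector on $U$. If $y\in[\alpha.\beta]$ with $|\alpha|=|\beta|=R$, let $p_R(u|y)=\mu_u([\alpha.\beta])/\pi([\alpha.\beta])$, taking the uniform vector when the denominator vanishes. Define
\[
H_R=\int H(p_R(\cdot|y))\,d\pi(y),\qquad H_\infty=\int H(p(\cdot|y))\,d\pi(y).
\]
By martingale convergence,
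\begin{equation}\label{mart}
H_R\to H_\infty\qquad(R\to\infty).
\end{equation}

The next lemma says that, once the skeleton is known, the exterior carries little information about the filling. It is here that $n$ must be random: otherwise the length of $u_i$ would be determined by the rest of the parsing.

\begin{lemma}\label{info}
$H(\bu\mid s)-H(\bu\mid s,\omega)\le\eps\bar n(H_R-H_\infty)+o(\eps\bar n)$.
\end{lemma}

\begin{proof}
The vectors $p_R(\cdot|y_i)$ are determined by $s$, because the words $g_i$ have length at least $R$. Apply Lemma~\ref{gibbs}, conditionally on $s$, to their product. Almost surely $p_R(u_i|y_i)>0$, and $p_R$ takes only finitely many values, so Lemma~\ref{stats} gives
\begin{equation}\label{up}
H(\bu\mid s)\le-\Ex\sum_{i=1}^M\log p_R(u_i|y_i)=\eps\bar nH_R+o(\eps\bar n).
\end{equation}

On the event $\{M\ge i\}$, let $q_i$ be the conditional law of $u_i$ given $s$, $\omega$ and all $u_j$ with $j\ne i$. By the chain rule, and since conditioning reduces entropy,
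\[
H(\bu\mid s,\omega)\ge\Ex\sum_{i=1}^MH(q_i).
\]
To compute $q_i$, fix values of $s$ and of the $u_j$ with $j\neq i$, and put $\alpha=g_0u_1\cdots g_{i-1}$ and $\beta=g_iu_{i+1}\cdots g_M$. Let $u\in U$ and let $B\subseteq\C$ be Borel. By invariance of $\mu$, the probability that these values occur, that $u_i=u$, and that $y_i\in B$ is
\[
(1-r)\,r^{|\alpha u\beta|}\,\frac{\eps^M}{Z(\alpha u\beta)}\int_{B\cap[\alpha.\beta]}p(u|y)\,d\pi(y).
\]
Given the fixed values, $\omega$ and $y_i=(\omega^-\alpha,\beta\omega^+)$ determine each other. So $q_i(u)$ is proportional to $r^{|u|}Z(\alpha u\beta)^{-1}p(u|y_i)$. By Lemma~\ref{hardcore}(i),
\[
\kappa^{-1}p(u|y_i)\le q_i(u)\le\kappa\,p(u|y_i),\qquad\text{where }\kappa=r^{-\ell}e^{K\eps}.
\]
Since $H$ is uniformly continuous on probability vectors on $U$, the difference $H(q_i)-H(p(\cdot|y_i))$ tends to $0$ uniformly as $\kappa\to1$. Lemma~\ref{stats}, with $F_u(y)=H(p(\cdot|y))$, now gives
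\[
H(\bu\mid s,\omega)\ge\eps\bar nH_\infty+o(\eps\bar n).
\]
Subtracting this from (\ref{up}) proves the lemma.
\end{proof}

We next consider other fillings of the same skeleton. For $\bv\in U^M$ let $z(\bv)=g_0v_1g_1\cdots v_Mg_M$. Call $\bv$ \textbf{legal} if $\omega\ins{z(\bv)}\in X$, and in that case set
\[
G(\bv)=S_{|z(\bv)|}\phi\big(\omega\ins{z(\bv)}\big)-P|z(\bv)|.
\]
Legality and the function $G$ depend only on $(s,\omega)$, and $\bu$ is legal.

\begin{proposition}\label{resample}
We have
\[
\Ex\log\sum_{\bv\ \mathrm{legal}}e^{G(\bv)}\le H(\bu\mid s)+\Ex\,G(\bu)+o(\eps\bar n).
\]
\end{proposition}

\begin{proof}
Given $(s,\omega)$, choose a legal filling $\bu'$ with probability proportional to $e^{G(\bu')}$. By Lemma~\ref{gibbs}, the left side of the claimed inequality equals
\[
H(\bu'\mid s,\omega)+\Ex\,G(\bu')\le H(\bu'\mid s)+\Ex\,G(\bu').
\]
Let $z'=z(\bu')$. The pair $(s,\bu)$ is the random parsing of $z$, and $(s,\bu')$ is some parsing of $z'$. Therefore
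\begin{align*}
H(s)+H(\bu\mid s)&=H(z)+\Ex\big[\log Z(z)-M\log\eps\big],\\
H(s)+H(\bu'\mid s)&\le H(z')+\Ex\big[\log Z(z')-M\log\eps\big],
\end{align*}
where the second line uses Lemma~\ref{gibbs} conditionally on $z'$. Applying Lemma~\ref{hardcore}(i) $M$ times gives $\log Z(z')-\log Z(z)\le K\eps M$, and $K\eps\,\Ex M=o(\eps\bar n)$. So it suffices to show that
\begin{equation}\label{goal}
H(z')+\Ex\,G(\bu')\le H(z)+\Ex\,G(\bu)+o(\eps\bar n).
\end{equation}

We have $H(z)\ge H(z\mid n)$ and $G(\bu)=S_n\phi(x)-nP$, so $H(z)+\Ex\,G(\bu)\ge0$ by (\ref{lower}). On the other hand, $z'\in L(X)$, $|z'|\le(1+\ell)n$, and $G(\bu')\le\sup_{[z']}S_{|z'|}\phi-P|z'|$. By Lemma~\ref{gibbs} and (\ref{series}),
\[
H(z')+\Ex\,G(\bu')\le\inf_{\delta>0}\big(\log C_\delta+\delta(1+\ell)\bar n\big).
\]
This infimum does not depend on $\eps$, and after division by $\bar n$ it tends to $0$ as $r\to1$. This proves (\ref{goal}).
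\end{proof}

We can now prove the main theorem. The last ingredient is an exponential moment bound, obtained by conditioning on all but one entry of the filling.

\begin{theorem}\label{main}
Let $X$ be a subshift, $\mu$ an equilibrium state for $\phi\in C(X)$, $U$ a finite set of words, and $f_u\in C(\C)$ for $u\in U$. Suppose there is $R_0$ such that
\begin{equation}\label{hyp}
\sum_{u\in U}f_u(y)W_{a,b}(u,y)\ge0
\end{equation}
for all $y\in\C$ and all $a,b\ge R_0$. Then $\sum_{u\in U}\int f_u\,d\mu_u\ge0$.
\end{theorem}

\begin{proof}
There is nothing to prove if $N=0$. Each $f_u$ is a uniform limit of locally constant functions which are at least $f_u$, and these still satisfy (\ref{hyp}). So we may assume that the $f_u$ are locally constant, and after scaling that $|f_u|\le1$. Take any $R\ge\max(R_0,1)$ so large that the $f_u$ depend only on the last $R$ letters of $y^-$ and the first $R$ letters of $y^+$.

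For $\bv\in U^M$ put $F(\bv)=\sum_{i=1}^Mf_{v_i}(y_i)$. The $i$th term depends only on $v_i$, $g_{i-1}$ and $g_i$. For $t\ge0$ define the following function of $(s,\omega)$:
\[
Q(t)=\log\sum_{\bv\ \mathrm{legal}}e^{G(\bv)-tF(\bv)}.
\]
We claim that
\begin{equation}\label{moment}
Q(t)\le Q(0)+Mt^2/2 .
\end{equation}

Fix $(s,\omega)$. Then $-Q'(t)$ is the mean of $F$ under the distribution on legal fillings proportional to $e^{G-tF}$. Under this distribution, condition on all $v_j$ with $j\ne i$, and put
\[
\alpha=g_0v_1\cdots g_{i-1},\qquad\beta=g_iv_{i+1}\cdots g_M,\qquad y=(\omega^-\alpha,\beta\omega^+).
\]
Let $a=|\alpha|$ and $b=|\beta|$; both are at least $R$. The filling is legal exactly when $y\in E(v_i)$, and then $e^{G(\bv)}=e^{-P(a+b)}W_{a,b}(v_i,y)$. Also $f_v(y_i)=f_v(y)$ for all $v\in U$. The conditional mean of the $i$th term of $F$ is therefore
\[
\psi(t)=\frac{\sum_{v\in U}f_v(y)W_{a,b}(v,y)e^{-tf_v(y)}}{\sum_{v\in U}W_{a,b}(v,y)e^{-tf_v(y)}}.
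\]
By (\ref{hyp}), $\psi(0)\ge0$. The derivative $\psi'$ is minus the variance of a quantity bounded by $1$ in absolute value, so $\psi(t)\ge-t$. Summing over $i$ gives $Q'(t)\le Mt$, and (\ref{moment}) follows.

Now fix $t>0$. Apply Lemma~\ref{gibbs} to $\bu$ conditionally on $(s,\omega)$, then (\ref{moment}), and then Proposition~\ref{resample}:
\begin{align*}
H(\bu\mid s,\omega)+\Ex\,G(\bu)-t\,\Ex F(\bu)&\le\Ex\,Q(t)\\
&\le H(\bu\mid s)+\Ex\,G(\bu)+\frac{t^2}2\,\Ex M+o(\eps\bar n).
\end{align*}
Cancel $\Ex\,G(\bu)$, use Lemmas~\ref{stats} and \ref{info}, and divide by $\eps\bar n$. Letting $r\to1$ and then $\eps\to0$, we obtain
\[
-t\sum_{u\in U}\int f_u\,d\mu_u\le H_R-H_\infty+\frac{Nt^2}{2}.
\]
Finally let $R\to\infty$, using (\ref{mart}), divide by $t$, and let $t\to0$.
\end{proof}

\subsection{The Parry formula}

We now turn these inequalities into a formula.

\begin{definition}
Let $\phi$ have summable variations. An invariant measure $\mu$ \textbf{satisfies the Parry formula} for $\phi$ if there is a finitely additive measure $\nu$ on $\C$, finite on every extender set, such that
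\[
\int g\,d\mu_u=\int g(y)W(u,y)\,d\nu(y)\qquad\text{for all }u\in\A^*,\ g\in C(\C).
\]
\end{definition}

\begin{lemma}\label{dual}
An invariant measure $\mu$ satisfies the Parry formula if and only if, for all finite $U$ and all $f_u\in C(\C)$,
\begin{equation}\label{pos}
\sum_{u\in U}f_uW(u,\cdot)\ge0\quad\Longrightarrow\quad\sum_{u\in U}\int f_u\,d\mu_u\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The formula implies (\ref{pos}) by integration against $\nu$. Conversely, assume (\ref{pos}). Let $\mathcal B$ be the space of bounded functions on $\C$ which vanish off a finite union of extender sets. Let $\mathcal V\subseteq\mathcal B$ consist of the finite sums $\sum f_uW(u,\cdot)$ with $f_u$ continuous. By (\ref{pos}),
\[
\Lambda\Big(\sum f_uW(u,\cdot)\Big)=\sum\int f_u\,d\mu_u
\]
is a well-defined positive linear functional on $\mathcal V$.

Since $W(u,\cdot)$ is bounded away from $0$ on $E(u)$, every element of $\mathcal B$ is dominated by an element of $\mathcal V$. The Hahn--Banach theorem, applied with the sublinear functional $g\mapsto\inf\{\Lambda(g'):g'\in\mathcal V,\ g'\ge g\}$, extends $\Lambda$ to a positive linear functional on $\mathcal B$. Put $\nu(B)=\Lambda(\one_B)$ if $\one_B\in\mathcal B$, and $\nu(B)=\infty$ otherwise. Then $\nu$ is finitely additive. Positivity and uniform approximation give $\Lambda(g)=\int g\,d\nu$ for all $g\in\mathcal B$, and the formula follows.
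\end{proof}

\begin{theorem}\label{parry}
On any subshift, every equilibrium state for a potential with summable variations satisfies the Parry formula.
\end{theorem}

\begin{proof}
Suppose that $\sum_{u\in U}f_uW(u,\cdot)\ge0$, and let $\eta>0$. The function $\sum_u(f_u+\eta)W(u,\cdot)$ is bounded away from $0$ on $\bigcup_{u\in U}E(u)$. By (\ref{limit}), the functions $f_u+\eta$ satisfy (\ref{hyp}) for some $R_0$. Apply Theorem~\ref{main} and let $\eta\to0$ to obtain (\ref{pos}).
\end{proof}

\begin{corollary}\label{mme}
Let $\mu$ be an MME on any subshift $X$. There is a finitely additive measure $\nu$ on $\C$ such that, for all words $\alpha,u,\beta$,
\[
\mu(\alpha u\beta)=\lambda^{-|u|}\,\nu\big(E(u)\cap[\alpha.\beta]\big).
\]
In particular $\mu(u)=\lambda^{-|u|}\nu(E(u))$, and a finite sum $\sum c_u\lambda^{|u|}\mu(u)$ is nonnegative whenever $\sum c_u\one_{E(u)}$ is.
\end{corollary}

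\begin{proof}
Take $\phi=0$ and $g=\one_{[\alpha.\beta]}$ in the Parry formula.
\end{proof}

For two words we obtain the following extension of (\ref{grp}). When $|v|=|w|$ and $\phi$ has summable variations, it reduces to the bounds of \cite{H} for the group $\Z$.

\begin{corollary}\label{replace}
Let $\mu$ be an equilibrium state for $\phi\in C(X)$, and let $v\ne w$ satisfy $E(v)\subseteq E(w)$. Suppose that $D\in\R$ and $R_0$ are such that
\[
\sum_{j=-a}^{|v|+b-1}\phi(\sigma^jy\ins v)-\sum_{j=-a}^{|w|+b-1}\phi(\sigma^jy\ins w)\le D
\]
for all $y\in E(v)$ and $a,b\ge R_0$. Then
\[
\mu(v)\le\mu(w)\,e^{D+P(|w|-|v|)}.
\]
If $\phi$ has summable variations, then also
\[
\mu_v\le e^{\Delta(v,\cdot)-\Delta(w,\cdot)+P(|w|-|v|)}\,\mu_w
\]
as measures, with equality when $E(v)=E(w)$.
\end{corollary}

\begin{proof}
For the first claim apply Theorem~\ref{main} with $f_v=-1$ and $f_w=e^{D+P(|w|-|v|)}$. For the second, note that $W(v,\cdot)\le e^{\Delta(v,\cdot)-\Delta(w,\cdot)+P(|w|-|v|)}W(w,\cdot)$, with equality when $E(v)=E(w)$, and apply Theorem~\ref{parry}.
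\end{proof}

\subsection{Applications to subshifts with short bridges}

The covering inequality (\ref{cover}) is most useful when long words can always be replaced by short ones.

\begin{definition}
A subshift has \textbf{short bridges} if there are integers $k_n=o(n)$ such that $E(u)\subseteq\bigcup_{|w|\le k_n}E(w)$ for every word $u$ of length $n$.
\end{definition}

A sofic shift, irreducible or not, has only finitely many extender sets, so it has short bridges with $k_n$ bounded. By compactness the same holds under specification, that is, when any two words of $L(X)$ can be joined by a word of bounded length.

Under specification, and on irreducible sofic shifts, equilibrium states of sufficiently regular potentials are characterized by the Gibbs property (\cite{HR}, \cite{BMac}). On reducible sofic shifts they need not be Gibbs. The Parry formula gives a characterization which covers all of these cases.

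\begin{theorem}\label{converse}
Let $X$ have short bridges and let $\phi$ have summable variations. An invariant measure is an equilibrium state for $\phi$ if and only if it satisfies the Parry formula.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{parry}. Suppose that $\mu$ satisfies the formula, and let $c=\|\phi\|_\infty+|P|$. If $|w|\le k_n$, then $W(w,\cdot)\ge e^{-ck_n-2V}$ on $E(w)$, and so $\nu(E(w))\le e^{ck_n+2V}\mu(w)$. Hence, for $|u|=n$,
\[
\nu(E(u))\le\sum_{|w|\le k_n}\nu(E(w))\le(k_n+1)e^{ck_n+2V}.
\]
The function $S_n\phi$ oscillates by at most $2V$ on $[u]$. So for every $x\in[u]$ we have $W(u,\cdot)\le e^{S_n\phi(x)-nP+4V}$, and therefore
\[
\mu(u)\le(k_n+1)\exp\big(S_n\phi(x)-nP+ck_n+6V\big).
\]
Take logarithms, integrate against $\mu$, divide by $n$ and let $n\to\infty$. This gives $h(\mu)+\int\phi\,d\mu\ge P$.
\end{proof}

For $S\subseteq\{0,1,2,\dots\}$, let $X_S\subseteq\{0,1\}^\Z$ be the $S$-gap shift, obtained by forbidding the words $10^m1$ with $m\notin S$. It has positive entropy when $|S|\ge2$. The next two examples concern the point mass $\delta_0$ at the all-zero sequence, which is then not an MME.

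\begin{example}\label{beatty}
Let $S=\{\lfloor k\sqrt2\rfloor:k\ge1\}$. Of any two consecutive nonnegative integers at least one is in $S$, so every extender set is contained in $E(\varnothing)\cup E(0)$. Thus $X_S$ has short bridges, and the Parry formula characterizes its MMEs. Concretely, (\ref{cover}) gives $\lambda^n\mu(0^n)\le1+\lambda\mu(0)$, which fails for $\delta_0$ when $n$ is large.

However, $\delta_0$ satisfies every instance of (\ref{grp}), because $E(0^j)\subseteq E(w)$ only when $w=0^j$. Indeed, if $w$ begins with $0^p1$, choose $a$ with $a+p\notin S$; then $(0^\infty10^a,0^\infty)\in E(0^j)\setminus E(w)$. Suppose instead that $w=0^{j'}$ with $j'\ne j$. An integer $m\ge0$ lies in $S$ exactly when the fractional part of $m/\sqrt2$ exceeds $1-1/\sqrt2$. By minimality of the irrational rotation, there is $a\ge0$ with $a+j\in S$ and $a+j'\notin S$. Then $(0^\infty10^a,10^\infty)\in E(0^j)\setminus E(w)$.
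\end{example}

\begin{example}\label{squares}
Theorem~\ref{converse} needs some hypothesis on $X$. Let $S=\{k^2:k\ge1\}$ and $\phi=0$. We check that $\delta_0$ satisfies (\ref{pos}). Suppose that $\sum_{u\in U}f_uW(u,\cdot)\ge0$ and $0^j\in U$. For large $k$, the only word of $U$ whose extender set contains the context
\[
\big(0^\infty10^{k^2-k+1},\ 0^{k-1-j}10^\infty\big)
\]
is $0^j$, so $f_{0^j}$ is nonnegative there. These contexts converge to $(0^\infty,0^\infty)$, so $f_{0^j}(0^\infty,0^\infty)\ge0$. Summing over $j$ gives (\ref{pos}).
\end{example}

\section{Optimality}\label{opt}

\subsection{Main result}

Given words $u_1,\dots,u_k$, let $T(y)=\{i:y\in E(u_i)\}$. The \textbf{Venn diagram} of these words is the family of nonempty sets of the form $T(y)$. It records all the inclusions and identities among sets obtained from their extender sets by unions, intersections and differences. We show that, up to a scalar, Corollary~\ref{mme} is everything that can be deduced from it.

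\begin{theorem}\label{sharp}
Fix integers $\ell_1,\dots,\ell_k\ge1$, a number $\lambda>1$, and a family $\D$ of nonempty sets with union $\{1,\dots,k\}$. For $q\in\R^k$ the following are equivalent.
\begin{enumerate}
\item[(a)] There are $t_D\ge0$ with $q=\sum_{D\in\D}t_D\one_D$.
\item[(b)] There are a subshift $X$ of entropy $\log\lambda$, words $u_i$ of lengths $\ell_i$ with Venn diagram $\D$, an MME $\mu$ on $X$, and $c>0$ such that $\lambda^{\ell_i}\mu(u_i)=cq_i$ for all $i$.
\end{enumerate}
In \textup{(b)}, $X$ can be chosen to have a unique MME.
\end{theorem}

\begin{proof}
Given (b), take $t_D=c^{-1}\nu(\{y:T(y)=D\})$, with $\nu$ as in Corollary~\ref{mme}.

Now assume (a). Take distinct letters $e_1,\dots,e_k$ and $m_D$ for $D\in\D$, and put $u_i=e_i^{\ell_i}$. We define \emph{blocks} of types $\tau\in\D\cup\{+,-\}$. The blocks of type $D$ are the words $m_Du_i$ with $i\in D$. There is one block of type $-$ and there are more than $\lambda$ blocks of type $+$; each of these is a single new letter. Let $Z_\tau$ be the sum of $\lambda^{-|B|}$ over the blocks $B$ of type $\tau$. Since $Z_+>1>Z_-$, we can choose a probability vector $(\rho_\tau)$ and $c'>0$ with
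\[
\rho_D=c't_DZ_D\quad(D\in\D),\qquad\sum_\tau\rho_\tau\log Z_\tau=0 .
\]

Code an irrational rotation by half-open arcs of lengths $\rho_\tau$, and let $Y_0$ be the closure of the set of codings. This is a uniquely ergodic subshift of zero entropy, with letter frequencies $\rho_\tau$. Let $Y$ be the subshift of all sequences of types which differ from a point of $Y_0$ in at most one coordinate. Every type occurs in $Y$. A word outside $L(Y_0)$ occurs only finitely often in each point of $Y$, so $Y$ has the same unique invariant measure as $Y_0$.

Let $X$ consist of all shifts of bi-infinite concatenations of blocks whose sequence of types lies in $Y$. The decomposition into blocks is unique, since blocks begin exactly at the letters other than the $e_i$. Each occurrence of $u_i$ is the end of a block $m_Du_i$, and it can be replaced by $u_j$ exactly when $j\in D$. So the Venn diagram is $\D$.

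Invariant measures $\mu$ on $X$ correspond bijectively to stationary sequences of blocks $(B_j)$ whose types $(\tau_j)$ form a point of $Y$. By Abramov's formula, $h(\mu)$ is the entropy of $(B_j)$ divided by $\Ex|B_0|$. The types have zero entropy, so the entropy of $(B_j)$ is $H(B_0\mid(B_j)_{j<0},(\tau_j)_{j\in\Z})$. Lemma~\ref{gibbs} gives
\[
H\big(B_0\mid(B_j)_{j<0},(\tau_j)_{j\in\Z}\big)-(\log\lambda)\,\Ex|B_0|\le\Ex\log Z_{\tau_0}=0 .
\]
Equality holds exactly when, given the types, the blocks are independent and $B_j$ equals a block $B$ of type $\tau_j$ with probability $\lambda^{-|B|}/Z_{\tau_j}$. Thus $X$ has entropy $\log\lambda$ and a unique MME $\mu$, for which
\[
\mu(u_i)=\frac1{\Ex|B_0|}\sum_{D\ni i}\rho_D\frac{\lambda^{-\ell_i-1}}{Z_D}=\frac{c'}{\lambda\,\Ex|B_0|}\,\lambda^{-\ell_i}q_i .\qedhere
\]
\end{proof}

\subsection{Countable covers}

It remains to show that finite additivity cannot be improved.

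\begin{proposition}\label{countable}
There are a subshift $X$ of entropy $\log2$ with a unique MME $\mu$, and words $v,w_1,w_2,\dots$ in $L(X)$, such that
\[
E(v)\subseteq\bigcup_{i\ge1}E(w_i),\qquad\mu(v)=\frac12,\qquad\mu(w_i)=0\ \text{ for all }i.
\]
In particular, no countably additive Borel measure $\nu$ on $\C$ satisfies $\mu(u)=\lambda^{-|u|}\nu(E(u))$ for all words $u$.
\end{proposition}

\begin{proof}
Use the alphabet $\{0,\bar0,1,2,3\}$, and let $v=0$ and $w_i=12^i3$, where $2^i$ is a run of $i$ twos. The \emph{blocks} are $0$, $\bar0$ and the words $w_i$. Consider a sequence of blocks $(B_j)$ indexed by an interval of integers. Whenever $B_j=w_i$, attach to $j$ the interval $[j-i,j+i]$. Call the sequence \emph{admissible} if the attached intervals intersect pairwise. Let $X$ be the subshift whose language consists of the subwords of finite admissible concatenations.

The points of $X$ containing a $0$ are exactly the concatenations of admissible sequences containing a $0$, preceded by $2^\infty3$ if there is a first block and followed by $12^\infty$ if there is a last block. To see that every such concatenation is in $X$, take a finite subword and complete any infinite run of twos that it meets to a block $w_i$ with $i$ very large.

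Let $y\in E(0)$, and index the blocks of $y\ins0$ so that $B_0$ is the inserted $0$. Compact intervals which intersect pairwise have a common point, so some $p\in\R$ lies in all the attached intervals. If $i\ge\max(1,|p|)$, then replacing $B_0$ by $w_i$ preserves admissibility. So $y\in E(w_i)$, which proves the covering.

By admissibility, $w_i$ occurs at most $2i+1$ times in any point of $X$. Each of $12^\infty$ and $2^\infty3$ occurs at most once. By Poincar\'e recurrence, every invariant measure gives mass zero to each $[w_i]$, and hence to $[1]$ and $[3]$. It is therefore carried by $\{0,\bar0\}^\Z$ together with the constant sequence of twos. So the unique MME is the uniform Bernoulli measure on $\{0,\bar0\}^\Z$, and $\mu(v)=1/2$.
\end{proof}

\end{document}
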